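\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\head}[1]{\vskip 0.2cm\noindent\textbf{#1}}
\newcommand{\pf}[1][Proof]{\vskip 0.1cm\noindent\emph{#1:} }
\begin{document}
\title{Uniqueness of self-similar solutions of supercritical wave equations\\ with a focusing nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We classify the regular spherically symmetric self-similar solutions of $\Phi_{tt}-\Delta\Phi=|\Phi|^{p-1}\Phi$ in $d\geq3$ dimensions for $1+\frac4{d-2}<p\leq1+\frac4{d-3}$, in particular for $d=3$ and all $p>5$. Up to sign, each nodal class contains exactly one profile, and this profile is nondegenerate. We also prove that infinitely many regular profiles exist for every supercritical power below the Joseph--Lundgren exponent.
\end{abstract}

\maketitle

\subsection*{1. Introduction}
Smooth solutions of nonlinear wave equations can break down in finite time, and the simplest way for this to happen is by self-similar contraction. A description of blowup therefore calls for a complete list of the self-similar solutions. We study this question, in spherical symmetry, for the energy supercritical equation
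\begin{equation}\label{nlw}
\Phi_{tt}-\Delta\Phi=|\Phi|^{p-1}\Phi,\qquad x\in\mathbb R^d,\quad d\geq3,\quad p>1+\frac4{d-2}.
\end{equation}
Throughout the paper
\[
\alpha=\frac2{p-1},\qquad \mu=d-2-\alpha,\qquad m=\mu-\alpha .
\]
Supercriticality means that $m>0$, and it implies $\mu>\max\{\alpha,m,\frac12\}$. The condition $m\leq1$ is automatic for $d=3$ and reads $p\leq1+\frac4{d-3}$ for $d\geq4$. The condition $m^2<8\mu$ reads $p<p_{JL}$, where the Joseph--Lundgren exponent \cite{jl} is infinite for $d\leq10$ and equals $1+4/(d-4-2\sqrt{d-1})$ for $d\geq11$.

The function $\Phi=(T-t)^{-\alpha}u(\rho)$, with $\rho=|x|/(T-t)$, solves (\ref{nlw}) if and only if
\begin{equation}\label{ode}
(1-\rho^2)u_{\rho\rho}+\Bigl(\frac{d-1}\rho-2(1+\alpha)\rho\Bigr)u_\rho-\alpha(1+\alpha)u+|u|^{p-1}u=0 .
\end{equation}
The past light cone of the singularity corresponds to $0\leq\rho\leq1$, and we call a solution \emph{regular} if it belongs to $C^2[0,1]$. Two explicit solutions are the constant $u_0=b_0$ and the singular solution $u_\infty=b_\infty\rho^{-\alpha}$, where $b_0^{p-1}=\alpha(1+\alpha)$ and $b_\infty^{p-1}=\alpha\mu$.

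The study of (\ref{ode}) goes back to Kavian and Weissler \cite{kw}. Nonconstant regular solutions were found numerically in \cite{bct}, in connection with the threshold for blowup. For $d=3$ and odd $p\geq7$, Bizo\'n, Maison and Wasserman \cite{bmw} proved that for each $n\geq0$ some regular solution meets $u_\infty$ exactly $n+1$ times. Dai and Duyckaerts \cite{dd} extended this to all dimensions for $0<m<1$. For $m=1$ they obtained infinitely many solutions, without prescribing the number of intersections. For $0<m<1$, Kim \cite{kim} constructed highly excited profiles by matched asymptotics, and for $d=3$ he proved their stability up to finite codimension.

These results leave two questions open. First, the computations in \cite{bmw} indicate that there is only one solution for each $n$, but the existence proofs do not exclude others. Second, the computations of Kycia \cite{ky} suggest that infinitely many solutions exist for all $p<p_{JL}$ (see the discussion in \cite{dd,gms}). For $m>1$, however, the only regular solutions whose existence we know to have been proved are explicit ones \cite{gs,cgs}.

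The aim of this paper is to answer both questions. For $0<m\leq1$ we prove that there is exactly one positive regular solution for every $n\geq0$ (Theorem~1). For all $p<p_{JL}$ we prove that there are infinitely many (Theorem~2). The first result is the main one. As in the uniqueness theory for ground states \cite{co,kwo} and nodal bound states \cite{ta} of elliptic equations, we study the derivative of the solution with respect to the shooting parameter. The new ingredient is an explicit barrier for a quotient of two Wronskians, which controls this derivative through any number of oscillations around $u_\infty$.

Section~2 describes the local solutions at the two endpoints. In section~3 we reduce Theorem~1 to a transversality property, which is proved in section~4. Theorem~2 is proved in section~5. Three elementary inequalities are deferred to the appendix.

\subsection*{2. Local existence}
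For each $c$ there is a unique $C^2$ solution $u(\rho,c)$ of (\ref{ode}) near $\rho=0$ with $u(0,c)=c$. It is odd in $c$, and for $c>0$ it is analytic in $(\rho^2,c)$. These facts are standard; see \cite{bmw,dd}. From now on $c>0$.

We put
\[
v=\frac u{u_\infty},\qquad y=v-1,\qquad \zeta=\frac1\rho,\qquad f(v)=\alpha\mu(v^p-v).
\]
For positive solutions, equation (\ref{ode}) becomes
\begin{equation}\label{zeta}
(\zeta^2-1)v_{\zeta\zeta}+(1-m)\zeta v_\zeta+f(v)=0 .
\end{equation}
The Frobenius indices at the light cone $\zeta=1$ are $0$ and $\nu=(1+m)/2$. Let $j_0=\nu$ if $\nu$ is an integer and $j_0=0$ otherwise, and let $\sigma=\zeta-1$.

\head{Lemma~1.} For every real $\varepsilon$ (with $\varepsilon>-1$ if $j_0=0$), equation (\ref{zeta}) has a solution $y=\varepsilon\sigma^{j_0}+O(\sigma^{j_0+1})$ near $\sigma=0$. It is analytic in $(\sigma,\varepsilon)$ and vanishes for $\varepsilon=0$.
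\pf With $\vartheta=\sigma\,d/d\sigma$ the equation reads
\[
\vartheta(\vartheta-\nu)y=-\frac\sigma{2+\sigma}\bigl[(1-\nu)\vartheta y+f(1+y)\bigr].
\]
Write $y=\varepsilon\sigma^{j_0}+\eta$ with $\eta=\sum_{j>j_0}\eta_j\sigma^j$. Since $f(1)=0$, the right side is divisible by $\sigma^{j_0+1}$. For $j>j_0$ the numbers $|j-\nu|$ are bounded away from zero. Hence, on such series, the inverse of $\vartheta(\vartheta-\nu)$ is bounded from the algebra norm $\sum|\eta_j|\delta^j$ to the norm $\sum j|\eta_j|\delta^j$, uniformly in $\delta$. The factor $\sigma$ has norm $\delta$. For small $\delta$ the equation for $\eta$ is therefore a contraction on a small ball, locally uniformly in complex $\varepsilon$. \qed

\vskip 0.2cm
Inside the light cone we set $\zeta=\cosh s$, so that the cone is at $s=0$ and the center at $s=\infty$. A prime denotes $d/ds$. With
\[
\gamma=m\coth s,\qquad w=\sinh^{-m}s,
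\]
equation (\ref{zeta}) takes the form
\begin{equation}\label{veq}
v''-\gamma v'+f(v)=0,\qquad\text{or}\qquad (wv')'=-wf(v).
\end{equation}
We shall use the following functions of $v>0$:
\[
X=v^{p-1},\qquad F=\int_1^vf,\qquad q=\frac fy,\qquad N=yf_v-f,\qquad P=v^2(1+\alpha-\alpha X).
\]
Since $f$ is convex, $N\geq0$ and $q$ is increasing. Also $q>0$, $q(1)=2\mu$, and $yf-2F$ has the sign of $y$, because its derivative is $N$. Finally,
\begin{equation}\label{FP}
2F=R_0^2(1-P),\qquad R_0^2=\frac{\alpha\mu}{1+\alpha}.
\end{equation}

\subsection*{3. Global behavior and proof of uniqueness}
We can now state the classification.

\head{Theorem~1.} Let $d=3$ and $p>5$, or let $d\geq4$ and $1+\frac4{d-2}<p\leq1+\frac4{d-3}$. For every integer $n\geq0$, equation (\ref{ode}) has exactly one regular solution $u_n$ such that $u_n(0)>0$ and $u_n-u_\infty$ has exactly $n+1$ zeros in $0<\rho\leq1$. Every nonzero regular solution is one of the $\pm u_n$. Each $u_n$ is positive and analytic on $[0,1]$, and
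\[
b_0=u_0(0)<u_1(0)<u_2(0)<\dots\to\infty .
\]
Moreover, the linearization of (\ref{ode}) at $u_n$ has no nonzero regular solution.

\vskip 0.2cm\noindent\emph{Remark:} The endpoint $m=1$ includes $(d,p)=(4,5)$, $(5,3)$ and $(7,2)$. For $(d,p)=(5,3)$, the explicit solution $4\sqrt2/(1+3\rho^2)$ of Glogi\'c and Sch\"orkhuber \cite{gs} meets $u_\infty$ at $\rho=\frac13$ and $\rho=1$, so it is $u_1$.

\vskip 0.2cm
Let $v(s,c)$ correspond to $u(\rho,c)$. The next two lemmas do not require $m\leq1$.

\head{Lemma~2.} The solution $v$ exists and is positive for all $s>0$, it has a positive limit at $s=0$, and
\begin{equation}\label{apriori}
v'^2<\alpha^2v^2\Bigl(1-\frac\mu{1+\mu}X\Bigr).
\end{equation}
In particular, $X<1+1/\mu$ and $q<7\mu$.
\pf On the maximal interval $(s_-,\infty)$ on which $v$ exists and is positive, put $Y=-v'/(\alpha v)$. Then
\[
X'=-2XY,\qquad Y'=\gamma Y+\alpha Y^2+\mu(X-1),
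\]
and $(X,Y)\to(0,1)$ as $s\to\infty$. Since $Y'>0$ whenever $Y\geq1$, we have $Y<1$. The function $\Pi=1-Y^2-\frac\mu{1+\mu}X$ satisfies
\[
(X^\mu\Pi)'=-2X^\mu Y^2(\gamma-mY)\leq0,
\]
with strict inequality for large $s$, and $X^\mu\Pi\to0$ at infinity. Thus $\Pi>0$, which is (\ref{apriori}). It follows that $|(\ln v)'|<\alpha$, so $s_-=0$ and $v(0+)>0$. Lastly, $q$ is a mean value of $f_v=\mu((\alpha+2)X-\alpha)$, and $f_v<2\mu+\alpha+2<7\mu$ for $X<1+1/\mu$. \qed

\vskip 0.2cm
We write the Lyapunov function of \cite{bmw,dd} as
\begin{equation}\label{energy}
R^2=v'^2+2F(v),\qquad (R^2)'=2\gamma v'^2 .
\end{equation}
The function $R$ is positive, since $v\not\equiv1$, and it increases to $R_0$ as $s\to\infty$. In particular, the zeros of $y$ and of $v'$ in $s>0$ are simple. The following lemma is essentially contained in \cite[Section~2]{dd}. We recall the scaling argument, which comes from \cite{bmw}.

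\head{Lemma~3.} Let $m^2<8\mu$ and fix $s_0>0$. As $c\to\infty$, we have $(y,v')(s_0,c)\to(0,0)$, and the number of zeros of $y$ in $(s_0,\infty)$ tends to infinity.
\pf By continuous dependence, $c^{-1}u(c^{-1/\alpha}\,\cdot\,,c)$ converges in $C^1_{\rm loc}[0,\infty)$ to the radial solution of $\Delta U+|U|^{p-1}U=0$ with $U(0)=1$. Hence $v(s+\alpha^{-1}\ln c,c)$ converges in $C^1_{\rm loc}(\mathbb R)$ to a positive solution of $V''-mV'+f(V)=0$ which decays as $s\to+\infty$. The energy $V'^2+2F(V)$ is increasing and less than $R_0^2$. By LaSalle's principle, $(V,V')\to(1,0)$ as $s\to-\infty$. This equilibrium is a focus because $m^2<8\mu$, so $V-1$ has infinitely many simple zeros. This gives the second assertion. The first follows from the monotonicity of $R$, which yields $\limsup_{c\to\infty}R(s_0,c)^2\leq V'(s)^2+2F(V(s))$ for every $s$. \qed

\vskip 0.2cm
For the rest of this section and in section~4 we assume $0<m\leq1$, and we put $\phi=\partial_cv$. Integrating (\ref{veq}) twice gives
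\[
v(s)=v(1)-(wv')(1)\int_s^1\frac{dt}{w(t)}-\int_s^1\Bigl(\int_s^t\frac{w(t)}{w(t_1)}\,dt_1\Bigr)f(v(t))\,dt .
\]
The kernel of this Volterra equation is bounded on $0\leq s\leq t\leq1$. Therefore $c\mapsto v(\cdot,c)$ is a $C^1$ map into $C[0,1]$. As $w$ is integrable at $0$ for $m<1$, we obtain a $C^1$ function
\[
J(c)=\begin{cases}\lim_{s\to0}wv'&(m<1),\\ y(0)&(m=1),\end{cases}
\qquad\text{with}\qquad
J_c=\begin{cases}\lim_{s\to0}w\phi'&(m<1),\\ \phi(0)&(m=1).\end{cases}
\]

The zeros of $J$ correspond precisely to the regular solutions (for $m=1$ this was observed in \cite{dd}). Indeed, if $J\neq0$, then by (\ref{veq}) the derivative $v_\zeta=v'/\sinh s$ tends to infinity, with the sign of $J$, as $s\to0$. If $J=0$, then for some $\varepsilon$
\begin{equation}\label{volt}
y(s)=\varepsilon\sigma^{j_0}-\int_0^s\frac1{w(t)}\int_0^t wf(v)\,dt_1\,dt .
\end{equation}
For $m=1$ we use here that $v'=O(s|\ln s|)$, which makes $wf(v)$ integrable. Near $s=0$, equation (\ref{volt}) has at most one solution of size $O(\sigma^{j_0})$, by the contraction estimate in the norm $\sup|y|/\sigma^{j_0}$. So $y$ is the analytic solution of Lemma~1, and $\varepsilon\neq0$. Consequently
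\begin{equation}\label{v2}
v''(0)=-\frac{f(v(0))}{1-m}\neq0\quad(m<1),\qquad v''(0)=\varepsilon\neq0\quad(m=1).
\end{equation}
The same reasoning applies to the linear equation $(w\phi')'=-wf_v\phi$. If $J_c\neq0$ at a zero of $J$, then $\phi_\zeta$ is unbounded. If $J_c=0$ there, then for some $\varepsilon_1\neq0$
\begin{equation}\label{degenerate}
\phi\to\varepsilon_1,\ \ \phi'=O(s)\quad(m<1),\qquad
\phi\sim\tfrac12\varepsilon_1s^2,\ \ \phi'\sim\varepsilon_1s\quad(m=1).
\end{equation}

The next lemma keeps the oscillations away from the light cone.

\head{Lemma~4.} Suppose that $y(s_*)=0$ for some $s_*\geq0$, and that $y\neq0$ and $q\leq Q$ on $(s_*,s_1]$. If $r=v'/y$ satisfies $r(s_1)<\gamma(s_1)$, then $\sinh^2s_1>(2+m)/Q$.
\pf Let $\beta=1+Q/(2+m)$. If the conclusion fails, then $\beta\tanh^2s\leq1$ on $(s_*,s_1]$. On this interval the function $r_0=(1+m)\coth s-\beta\tanh s$ satisfies $r_0\geq\gamma$ and
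\[
r_0'+r_0^2-\gamma r_0+Q=(1+\beta)(\beta\tanh^2s-1)\leq0,
\]
whereas $r'+r^2-\gamma r+q=0$. Hence $|y|(r-r_0)\sinh s\,\cosh^{-\beta}s$ is nondecreasing. Its limit at $s_*$ is nonnegative, so $r(s_1)\geq r_0(s_1)\geq\gamma(s_1)$, a contradiction. \qed

\vskip 0.2cm
The decisive step is the following statement, proved in section~4.

\head{Proposition~1.} If $J(c)=0$, then $J_c(c)\,v''(0,c)<0$.

\pf[Proof of Theorem~1] Let $Z(c)$ be the number of zeros of $v'$ in $s>0$. By (\ref{veq}), $y$ vanishes between any two of them. Lemma~4 with $Q=7\mu$ thus provides $\bar s>0$, independent of $c$, such that $v'$ has at most one zero in $(0,\bar s]$. Also, $v'<0$ for large $s$, locally uniformly in $c$. So $Z$ is finite.

Fix $c_*>0$ and choose $s_0<\bar s$ such that $v'(\cdot,c_*)\neq0$ on $(0,s_0]$. For $c$ near $c_*$, the number of zeros of $v'$ in $[s_0,\infty)$ is $Z(c_*)$. There is one further zero exactly when the sign of $v'$ near $s=0$ differs from its sign at $s_0$. If $J(c)\neq0$, the former is the sign of $J(c)$. Hence $Z$ is constant near $c_*$ if $J(c_*)\neq0$. If $J(c_*)=0$, then $v'(s_0,c)$ has the sign of $v''(0,c_*)$, and Proposition~1 gives, for $c$ near $c_*$,
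\[
Z(c)=Z(c_*)\quad\text{if }c\leq c_*,\qquad Z(c)=Z(c_*)+1\quad\text{if }c>c_* .
\]
Thus the zeros of $J$ are isolated, and $Z$ is a nondecreasing step function which jumps by one at each of them and nowhere else. The constant solution gives $J(b_0)=0$ and $Z(b_0)=0$, and $Z(c)\to\infty$ by Lemma~3. It follows that the zeros of $J$ form a sequence $b_0=c_0<c_1<\dots\to\infty$ with $Z(c_n)=n$. We set $u_n=u(\cdot,c_n)$.

It remains to count the zeros of $y$ for $c=c_n$. The function $wv'$ is strictly monotone on each interval where $y\neq0$. It tends to zero at infinity and, for $m<1$, also at $s=0$. For $m=1$ we have $y(0)=0$ instead. So $y$ has a zero in $[0,\infty)$, and $v'$ has exactly one zero between consecutive zeros of $y$ and no other positive zeros. Hence $y$ has $n+1$ zeros in $[0,\infty)$.

Finally, a regular solution of the linearized equation is a multiple of $\partial_cu$. The derivative of $\partial_cu$ is unbounded at $\rho=1$ because $J_c(c_n)\neq0$. \qed

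\subsection*{4. Transversality}
In this section $J(c)=0$. Let $z_1$ and $z$ be the smallest and the largest zero of $y$ in $[0,\infty)$. By an \emph{arch} we mean the interval between two consecutive zeros. The monotonicity of $wv'$ on intervals where $y\neq0$ gives the following picture.
\begin{itemize}
\item On each arch, $yv'$ is first positive and then negative.
\item On $(z,\infty)$ we have $v'<0$.
\item If $m=1$, then $z_1=0$. If $m<1$, then $z_1>0$ and $yv'<0$ on $(0,z_1)$.
\end{itemize}
By (\ref{apriori}) and (\ref{energy}),
\begin{equation}\label{Rbound}
R^2<\frac{\alpha^2}{1+\mu}\qquad\text{on }[0,z].
\end{equation}

Let $a=\sinh s\cosh s$, so that $\gamma'=-\gamma/a$ and $a'=\cosh2s\geq a\gamma=m\cosh^2s$. We introduce the Wronskians
\[
A=v'\phi'-v''\phi,\qquad B=y\phi'-v'\phi,
\]
and the functions
\[
D_0=v'^2+yf,\qquad G=\gamma yv',\qquad D=D_0-G=v'^2-yv'' .
\]
Equation (\ref{veq}) and its linearization give
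\begin{gather}
(wA)'=\frac{w\gamma}a\,v'\phi,\qquad (wB)'=-wN\phi,\qquad D\phi=yA-v'B,\label{AB}\\
D_0'=2\gamma v'^2+Nv',\qquad D'=\gamma D+Nv'+G/a.\label{DD}
\end{gather}
Hence, where $A\neq0$, the quotient $\lambda=B/A$ solves the Riccati equation
\begin{equation}\label{ric}
\mathcal E[\lambda]:=D\lambda'-(\lambda v'-y)\Bigl(N+\frac\gamma a\lambda v'\Bigr)=0 .
\end{equation}

We shall bound $\lambda$ from below by
\begin{equation}\label{barrier}
\Lambda=\frac{a\min\{D,D_0\}}k,\qquad k=R^2\ln\frac{R_1}R,
\end{equation}
where
\begin{equation}\label{R1}
R_1=\min\bigl\{R_0,\;Me^{m/(1+m)}\bigr\},\qquad M^2=\frac{\alpha^2}{1+\alpha}.
\end{equation}
On $[0,z]$ we have $R<M<R_1$, so $k>0$. By (\ref{energy}),
\begin{equation}\label{kprime}
\frac{k'}k=\gamma v'^2\Bigl(\frac2{R^2}-\frac1k\Bigr).
\end{equation}
The comparison takes place on the interval $I=[z_1,z]$ if $y(0)>0$, and on $I=(0,z]$ otherwise. We abbreviate
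\[
K=a'+a\gamma-1=m+(2+m)\sinh^2s .
\]

\head{Lemma~5.} On $I$ we have $D>0$. Furthermore, at points of $I$,
\begin{align}
&D\leq2D_0&&\text{if }y>0\text{ and }v'\leq0,\label{L5a}\\
&yf(KD^2-G^2)+2v'^2DG\geq0&&\text{if }y<0\text{ and }v'\leq0.\label{L5b}
\end{align}
\pf If $G\leq0$, then $D\geq D_0>0$. If $G=0$, then (\ref{L5b}) is obvious. All points with $G>0$, and all points of $I$ with $y>0$, lie on arches, where Lemma~4 applies. Note that $D=y^2(r^2-\gamma r+q)$, with $r=v'/y$.

If $r\geq\gamma$, then $v'^2\geq G$ and $D\geq yf>0$. This gives $v'^2DG\geq yfG^2$, and hence (\ref{L5b}).

Let $y>0$ and $r<\gamma$. Lemma~4 with $Q=7\mu$ gives
\[
\gamma^2<m^2+\frac{7\mu m^2}{2+m}<8\mu\leq4q .
\]
Thus $|G|<D_0$, which proves $D>0$ and (\ref{L5a}).

Finally, let $y<0$ and $0<r<\gamma$. Lemma~4 with $Q=2\mu$ gives $\sinh^2s>S:=(2+m)/(2\mu)$. The function $\Gamma=\gamma(1+K^{-1/2})$ decreases in $s$, and $\Gamma^2\leq\frac32\gamma^2(1+2/K)$ by the Cauchy--Schwarz inequality. Evaluating at $\sinh^2s=S$ we get
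\[
\Gamma^2\leq3m\mu\,\frac{m+(2m+mS)S}{m+(2+m)S}\leq3m\mu\max\Bigl\{1,\ \frac{2m}{2+m}+\frac m{2\mu}\Bigr\}.
\]
The right side is always less than $4m\mu$, and it equals $3m\mu$ if $\alpha>2$. By (\ref{Rbound}) and Lemma~A1, $r+q/r\geq\Gamma$. This means that $D\geq K^{-1/2}G>0$, which implies (\ref{L5b}). \qed

\head{Lemma~6.} The function $\Lambda$ is positive, continuous and piecewise smooth on $I$, and $\mathcal E[\Lambda]\geq0$.
\pf The first assertion follows from Lemma~5, since $G$ has finitely many zeros. For the second we distinguish the signs of $G$ and $y$.

\emph{Case $G>0$.} Here $\Lambda=aD/k$, and (\ref{DD}) and (\ref{kprime}) give
\begin{equation}\label{EA}
k\,\mathcal E[\Lambda]=D^2\Bigl[a'+a\gamma\Bigl(1-\frac{2v'^2}{R^2}\Bigr)\Bigr]+2DG+kyN .
\end{equation}
If $y>0$, all three terms are nonnegative. If $y<0$, put $\tau=yf/D_0\in(0,1)$. Since $R^2\geq D_0$, the square bracket is at least $a'-a\gamma+2\tau a\gamma\geq\tau(1+K)$. By Lemma~A2, $kyN>-\tau D_0^2=-\tau(D+G)^2$. Therefore
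\[
k\,\mathcal E[\Lambda]\geq\tau(KD^2-G^2)+2(1-\tau)DG,
\]
which is nonnegative by (\ref{L5b}).

\emph{Case $G<0$.} Here $\Lambda=aD_0/k$, and in the same way
\begin{equation}\label{EB}
\frac k{D_0}\mathcal E[\Lambda]=a'D+G+a\gamma v'^2\Bigl[2D\Bigl(\frac1{D_0}-\frac1{R^2}\Bigr)-\frac{yN}{D_0}-\frac Gk\Bigr]+\frac{kyN}{D_0}.
\end{equation}
Note that $a'D+G=a'D_0+(a'-1)|G|\geq a'D_0$. If $y<0$, each of the three contributions to the square bracket is nonnegative. By Lemma~A2, the right side is then at least $a'D_0-yf\geq0$.

If $y>0$, then $D_0-R^2=yf-2F\geq0$. By (\ref{L5a}) and Lemma~A3,
\[
v'^2\Bigl[2D\,\frac{yf-2F}{D_0R^2}+\frac{yN}{D_0}\Bigr]
\leq\frac52\,\frac{v'^2\cdot2F}{R^2}+\frac54\,\frac{v'^2\cdot yf}{D_0}
\leq\frac58R^2+\frac5{16}D_0<D_0 .
\]
So the right side of (\ref{EB}) is at least $(a'-a\gamma)D_0\geq0$. \qed

\vskip 0.2cm
Regularity at the center supplies the initial inequality for the comparison.

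\head{Lemma~7.} On $(z,\infty)$ the function $wA$ is positive and decreasing. If $z>0$, then $\lambda(z)>\Lambda(z)$.
\pf Put $g=-\phi/v'$. As $s\to\infty$, $g\to1/(\alpha c)$ and $A\to0$. By (\ref{AB}),
\[
g'=-\frac A{v'^2},\qquad wA=\int_s^\infty\frac{w\gamma}a\,v'^2g\,dt .
\]
Continuing from infinity, we see that $g$ and $wA$ are positive and decreasing on $(z,\infty)$. Therefore $h=aA/g$ satisfies
\[
0<h(s)\leq\int_s^\infty\Bigl(\frac{\sinh s}{\sinh t}\Bigr)^{1+m}\gamma v'^2\,dt\leq\frac m{1+m}\sup_{t\geq s}v'(t)^2 .
\]
By (\ref{apriori}), $v'^2<M^2P\leq M^2$. Thus $h\leq\frac m{1+m}M^2$, and $h\to0$ at infinity. Since $a'/a>\gamma$,
\[
h'=\Bigl(\frac{a'}a+\gamma-\frac{g'}g\Bigr)h-\gamma v'^2>2\gamma h-\gamma v'^2 .
\]
It follows that $\Psi=h/R^2+\ln R$ is strictly increasing:
\[
\Psi'>\frac{2\gamma h}{R^4}(R^2-v'^2)\geq0 .
\]
At infinity, $\Psi\to\ln R_0$. At the point of $(z,\infty)$ where $R=M$, we have $\Psi\leq\frac m{1+m}+\ln M$. Hence $\Psi(z)<\ln R_1$, that is, $h(z)<k(z)$. At $s=z$ we have $\lambda=av'^2/h$ and $\Lambda=av'^2/k$, and the claim follows. \qed

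\pf[Proof of Proposition~1] We first show that
\begin{equation}\label{comparison}
A>0\quad\text{and}\quad\lambda>\Lambda>0\qquad\text{on }I.
\end{equation}
We may assume $z>0$, and then (\ref{comparison}) holds at $z$ by Lemma~7. Suppose that it holds on $(s_1,z]$, where $s_1\in I$. There $B>0$, so (\ref{AB}) gives
\[
A'=\Bigl(\gamma+\frac G{aD}\Bigr)A-\frac{\gamma v'^2}{aD}B\leq CA
\]
for some constant $C$. Hence $A(s_1)>0$, and $\lambda$ is smooth on $[s_1,z]$. By (\ref{ric}) and Lemma~6, $(\lambda-\Lambda)'\leq C(\lambda-\Lambda)$ with another constant, so $\lambda(s_1)>\Lambda(s_1)$. This proves (\ref{comparison}).

For $m<1$ we have $\lim_{s\to0}wB=y(0)J_c$. In view of (\ref{v2}), we must show that this limit is positive.

\emph{Case $m<1$, $y(0)>0$.} Both $A$ and $B$ are positive at $z_1$. On $(0,z_1)$ we have $y>0$, $v'<0$ and $D>0$. By (\ref{AB}), as long as $A$ and $B$ are positive, $\phi$ is positive and $wA$ and $wB$ are decreasing functions of $s$. So on all of $(0,z_1)$ they exceed their values at $z_1$, and $\lim wB>0$.

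\emph{Case $m<1$, $y(0)<0$.} Here $I=(0,z]$, so $\lim wB\geq0$. Suppose that the limit is zero. Then (\ref{v2}), (\ref{degenerate}) and (\ref{AB}) give
\[
A\to\frac{\varepsilon_1f}{1-m},\qquad\frac Bs\to-\frac{\varepsilon_1N}{1-m},\qquad
\frac\lambda s\to\frac N{|f|},\qquad\frac\Lambda s\to\frac{yf}k,
\]
with the right sides evaluated at $s=0$. Lemma~A2 with $v'=0$ says that $N/|f|<yf/k$. This contradicts (\ref{comparison}).

\emph{Case $m=1$.} By (\ref{comparison}), or by Lemma~7 if $z=0$, we have $A>0$ for small $s$. Since $A\to-v''(0)\phi(0)$, it suffices to exclude $\phi(0)=0$. If $\phi(0)=0$, then (\ref{degenerate}) gives $A\sim\frac12\varepsilon\varepsilon_1s^2$. For $z=0$ this contradicts Lemma~7, as $wA\to0$. For $z>0$ we use $wB\to0$ and $N=O(s^4)$ to get $B=O(s^7)$ from (\ref{AB}), so that $\lambda=O(s^5)$. But $\Lambda\sim s/(2|\ln s|)$, which contradicts (\ref{comparison}). \qed

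\subsection*{5. Extension to larger powers}
For $m>1$ we do not prove uniqueness. Existence, however, follows by combining the spiral argument of \cite{bmw} (see also \cite{le}) with Lemma~1. Only the local solutions close to $u_\infty$ are needed, and these are available whether or not $\nu$ is an integer.

\head{Theorem~2.} Let $d\geq3$ and $1+\frac4{d-2}<p<p_{JL}$. For a sequence of values $c\to\infty$, the solution $u(\rho,c)$ extends to a positive analytic solution of (\ref{ode}) on $0\leq\rho<\infty$, and $\rho^\alpha u$ has a positive limit at infinity.

\vskip 0.2cm\noindent\emph{Remark:} For $m\leq1$ this was proved in \cite{dd}. The remaining range includes the cubic equation in dimensions $6\leq d\leq12$.

\pf Fix $s_0>0$ so small that the solutions of Lemma~1 with small $\varepsilon$ are analytic for $|\sigma|\leq\cosh s_0-1$. The analytic curve $\varepsilon\mapsto(y,y')(s_0)$ passes through the origin at $\varepsilon=0$. Its velocity there is nonzero, because $\partial_\varepsilon y$ is a nontrivial solution of a linear second order equation. In polar coordinates $(\varrho,\theta)$, a short arc $0<\varepsilon\leq\varepsilon_0$ is therefore a graph $\theta=\theta_1(\varrho)$, $0<\varrho\leq\varrho_0$, with $\theta_1$ bounded and continuous.

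Let $(\varrho(c),\theta(c))$ be the polar coordinates of $(y,y')(s_0,c)\neq(0,0)$, the angle being continued from $s=\infty$, where $(y,y')=(-1,0)$. Both coordinates are continuous in $c$. Solutions cross the axis $y=0$ always in the same sense of rotation, so Lemma~3 gives $\varrho(c)\to0$ and $|\theta(c)|\to\infty$. Hence $\theta(c)-\theta_1(\varrho(c))\in2\pi\mathbb Z$ for a sequence of values $c\to\infty$. For these values $y(\cdot,c)$ coincides with a solution from Lemma~1, with $\varepsilon\to0$, and so it is analytic across the light cone.

Equation (\ref{zeta}) is nonsingular on $-1<\zeta<1$ and has the solution $v=1$. By continuous dependence, for small $\varepsilon$ our solution extends to $\zeta=0$ and stays close to $1$. As $\zeta=0$ corresponds to $\rho=\infty$, the proof is complete. \qed

\subsection*{Appendix}
Here $0<m\leq1$, and $v$ and $v'$ are independent real variables. The quantities $R$, $D_0$, $k$ and $r=v'/y$ are defined by the same formulas as before. For $0<v<1$ we put $\xi=1-X$, so that
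\[
f=-\alpha\mu v\xi,\qquad q=\frac{\alpha\mu\xi}{v^{-1}-1},\qquad P=v^2(1+\alpha\xi).
\]

\head{Lemma~A1.} Let $0<v<1$, $v'\neq0$ and $R^2<\alpha^2/(1+\mu)$. Then $(r+q/r)^2\geq4m\mu$ if $\alpha\leq2$, and $(r+q/r)^2\geq3m\mu$ if $\alpha>2$.
\pf Let $\alpha\leq2$. It suffices to show that $q>m\mu$. By (\ref{FP}) and the bound on $R$,
\begin{equation}\label{Plow}
P>1-\frac{\alpha(1+\alpha)}{\mu(1+\mu)}=\frac{m(1+\mu+\alpha)}{\mu(1+\mu)}\geq\frac m{\mu-\alpha m/2}.
\end{equation}
The last step holds because $(1+\mu+\alpha)(\mu-\frac{\alpha m}2)-\mu(1+\mu)=\frac\alpha2(1-m)(m+2\alpha)\geq0$. Suppose that $q\leq m\mu$, or equivalently $v(\mu-\alpha X)\leq m$. Convexity of $v^{p-1}$ gives $\xi\geq(p-1)v^{p-2}(1-v)$, that is, $q\geq2\mu X$. Thus $X\leq m/2$, and
\[
P=v\bigl[v(\mu-\alpha X)+(1-m)v\bigr]\leq v\leq\frac m{\mu-\alpha m/2},
\]
contrary to (\ref{Plow}).

Let $\alpha>2$. We use $(r+q/r)^2\geq2q+f^2/v'^2$. In the expansion
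\[
v^{-1}-1=(1-\xi)^{-\alpha/2}-1=\frac{\alpha\xi}2\sum_{j\geq0}t_j\xi^j
\]
we have $t_0=1$ and $t_j/t_{j-1}=(j+\alpha/2)/(j+1)\leq(\alpha+2)/4$. Comparison with a geometric series gives $2q\geq\mu(4-(\alpha+2)\xi)$. By (\ref{FP}) and the bound on $R$, we also have $v'^2\leq\alpha^2P/(1+\mu)$. Together these estimates yield
\begin{align*}
\frac{1+\alpha\xi}\mu\Bigl(2q+\frac{f^2}{v'^2}-3m\mu\Bigr)
&\geq\bigl(4-3m-(\alpha+2)\xi\bigr)(1+\alpha\xi)+\mu(1+\mu)\xi^2\\
&=(1-\xi)^2+\mu\xi^2+(1-m)\bigl[3(1+\alpha\xi)-(1+\alpha+\mu)\xi^2\bigr].
\end{align*}
This is positive, since $\mu\leq1+\alpha$ and $(1+\alpha)\xi^2\leq1+\alpha\xi$. \qed

\head{Lemma~A2.} If $0<v<1$ and $R<R_1$, then $k|y|N<yfD_0$.
\pf Since $2F\geq yf$, both factors of $k/D_0=(R^2/D_0)\ln(R_1/R)$ are largest at $v'=0$. We may therefore assume that $R^2=2F$, and we must show that $\Sigma:=kN/(f^2|y|)<1$.

We use $\ln t\leq\frac12(t-t^{-1})$ for $t\geq1$, together with $R^2=R_0^2(1-P)\geq R_1^2(1-P)$. This gives $k\leq\frac12RR_1P$. Next, let $\ell=-\ln X$, so that $\ell\geq2\xi/(1+X)$. Then
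\[
(p-1)(1-v)=\frac2\alpha\bigl(1-e^{-\alpha\ell/2}\bigr)\geq\frac\ell{1+\alpha\ell/2}\geq\frac{2\xi}{1+X+\alpha\xi},
\]
and consequently
\[
\frac N{\alpha\mu}=\xi-(p-1)(1-v)X\leq\frac{(1+\alpha)\xi^2}{1+X+\alpha\xi}.
\]
Combining these bounds we obtain
\begin{equation}\label{Sigma}
\Sigma^2\leq L\cdot\frac F{\mu y^2}\cdot\Bigl(\frac{1+\alpha\xi}{1+X+\alpha\xi}\Bigr)^2,\qquad
L=\frac{(1+\alpha)^2R_1^2}{2\mu\alpha^2}=\min\Bigl\{\frac{1+\alpha}{2\alpha},\ \frac{1+\alpha}{2\mu}\,e^{\frac{2m}{1+m}}\Bigr\}.
\end{equation}
Since $q<2\mu$ for $v<1$, we have $F<\mu y^2$. If $\alpha\geq1$, then $L\leq1$ and the lemma follows.

Let $\alpha<1$. We claim that $L\leq\frac53$. For $\alpha\geq\frac12$ the first entry of the minimum is at most $\frac32$. For $\alpha<\frac12$ we have $d-2=m+2\alpha<2$, so $d=3$, $2\mu=1+m$ and $2\alpha=1-m$. With $t=2m/(1+m)$, the second entry is then $(\frac32-t)e^t\leq\sqrt e<\frac53$.

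The last factor in (\ref{Sigma}) is at most $(1+X/2)^{-2}\leq(1+X)^{-1}$. To bound the middle factor, note that
\[
\frac q{2\mu}\leq\frac\xi\ell=\int_0^1X^t\,dt\leq\frac{1+2\sqrt X+X}4\leq\frac38+\frac34X .
\]
Since $p>3$, the function $q(v)=\int_0^1f_v(1+ty)\,dt$ is convex. Therefore
\[
\frac F{\mu y^2}=\frac1\mu\int_0^1t\,q(1+ty)\,dt\leq\frac13+\frac q{3\mu}\leq\frac7{12}+\frac X2<\frac35(1+X).
\]
Multiplying the three bounds gives $\Sigma<1$. \qed

\head{Lemma~A3.} If $1<X<1+1/\mu$, then $N\leq\frac54f$ and $yf-2F\leq\frac54F$.
\pf We have $X<3$, $\alpha(X-1)<1$, and $y/v\leq\frac\alpha2\ln X\leq\frac\alpha2(X-1)/\sqrt X$. Hence
\[
\frac{yf_v}f=\frac yv\,\frac{pX-1}{X-1}\leq\sqrt X+\frac{\alpha(X-1)}{2\sqrt X}<\sqrt3+\frac12<\frac94 .
\]
This is the first inequality, and integrating it from $1$ to $v$ gives the second. \qed

\end{document}
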